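\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\sets}[1]{[\![#1]\!]}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[Hypergraph Catalan numbers and a continued fraction]
{Hypergraph Catalan numbers from a continued fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Catalan numbers, walks on trees, continued fractions}
\subjclass[2020]{Primary 05A15, 05A19}

\begin{abstract}
The hypergraph Catalan numbers $C_{n}^{(m)}$ are weighted counts of
closed walks on trees that cross every edge $2m$ times.  Gunnells
proved that they also count labeled versions of six classical Catalan
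families.  We give a short proof of this theorem.  Walks on a fixed
tree, and Catalan objects labeled by the vertices of that tree, are
enumerated by the same continued fraction, and it suffices to compare
one coefficient.  Computing that coefficient also gives his product
formula and his generating function.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Among the many things counted by the Catalan numbers
$1,1,2,5,14,42,\dotsc$ (see Stanley \cite{catalan}) are
\begin{enumerate}
\item[(i)] plane trees,
\item[(ii)] Dyck paths,
\item[(iii)] ballot sequences,
\item[(iv)] binary plane trees,
\item[(v)] triangulations of a polygon, and
\item[(vi)] gluings of a polygon into a sphere.
\end{enumerate}
Motivated by a matrix model, Gunnells \cite{gencat} defined for every
$m\geq 1$ a sequence $C_{n}^{(m)}$ of \emph{hypergraph Catalan
numbers}.  The classical sequence is the case $m=1$, and for $m=2$ one
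gets $1,1,6,57,678,\dotsc$.  His main theorem
\cite[Theorem 4.9]{gencat} extends all six interpretations: $C_{n}^{(m)}$
counts suitably labeled objects of size $nm$ in each of (i)--(v), and
gluings of sides in groups of $2m$ in (vi).

The proof in \cite{gencat} connects the six families by five classical
bijections.  It then constructs maps in both directions between labeled
plane trees and automorphism classes of walks, and shows by two
inductions that these maps are inverse.  Chavan--Lee--Seetharaman
\cite{cls} follow the same plan for hypertrees.  Plane trees with the
same condition on labels, but with label classes of any size, occur
earlier in a moment formula of Zakharevich \cite{zak}, and
Bose--Saha--Sen--Sen \cite[\S 5.4]{bsss} match them with a class of set
partitions by an explicit bijection.  Hainzl \cite{hainzl} gave two new
enumerations of the walks and used them to prove the asymptotics
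conjectured in \cite{gencat}; her paper does not treat the six
interpretations.

\subsection{}
Our aim is a simpler proof of Gunnells's theorem.  We make two changes.
First, we number the vertices of the tree $T$ that carries the walk,
which removes the automorphisms.  Second, we fix $T$ and drop the
condition that each edge be crossed $2m$ times, recording the crossings
with one variable per edge.  That condition ties the different parts of
a walk together.  Without it, a walk is an arbitrary sequence of walks
on the branches of $T$, and an object labeled by $T$ is an arbitrary
sequence of objects labeled by the branches.  So the two generating
series are equal, and $m$ enters only when we choose a coefficient.

The recursion involved is classical.  It is the continued fraction of
Flajolet \cite{flajolet} when $T$ is a path, and a tree continued
fraction (cf.~\cite{spier}) in general.  If one unwinds it for plane
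trees, one finds the correspondence used in \cite{gencat}.  What we gain
is that this correspondence need not be constructed or inverted, and
that (i)--(v) are handled at once.

The numbers and the continued fraction are introduced in
\S\ref{s:def}, and the main theorem is proved in \S\ref{s:ci}.  The
remaining two sections are not needed for it.  They deduce the other two
theorems of \cite{gencat} from the same continued fraction: the product
formula in \S\ref{s:computing} and the generating function in
\S\ref{s:gf}.  None of our proofs uses a result from the papers above.

\section{Hypergraph Catalan numbers}\label{s:def}

\subsection{}
Fix $m\geq 1$.  By a \emph{closed walk} on a rooted tree $T$ we mean a
walk from the root to the root, possibly of length $0$.  It is a
\emph{tour} if it crosses every edge exactly $2m$ times.  We write
$a(T)$ for the number of tours, or $a(T,v)$ if the root $v$ needs to be
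named.

\begin{defn}[{\cite[Definition 2.5]{gencat}}]
The \emph{hypergraph Catalan numbers} are
\[
C_{n}^{(m)}=\sum_{T\in\TT_{n+1}}\sum_{v\in T}\frac{a(T,v)}{|\Gamma(T)|},
\]
where $\TT_{n+1}$ is the set of unlabeled trees with $n+1$ vertices and
$\Gamma(T)$ is the automorphism group of $T$.
\end{defn}

Let $\sR_{n+1}$ be the set of rooted trees with vertex set
$\sets{n+1}=\{1,\dotsc,n+1\}$.  An unlabeled tree $T$ has
$(n+1)!/|\Gamma(T)|$ copies on this vertex set, so the definition says
that
\begin{equation}\label{eq:numbered}
(n+1)!\,C_{n}^{(m)}=\sum_{T\in\sR_{n+1}}a(T).
\end{equation}

\subsection{}\label{ss:weights}
Attach a variable $y_{u}$ to each non-root vertex $u$ of a rooted tree
$T$, and let $y_{T}$ be the product of these variables.  Give a closed
walk one factor $y_{u}$ for each step to $u$ from the parent of $u$, and
let $G_{T}$ be the sum of the resulting monomials over all closed walks.

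Every edge separates $T$.  Hence the crossings of an edge by a closed
walk alternate in direction, the first leading away from the root and
the last towards it.  It follows that $G_{T}$ is a formal power series,
in which walks of length $2r$ have degree $r$, and that
\begin{equation}\label{eq:coeff}
a(T)=[y_{T}^{m}]\,G_{T}.
\end{equation}
We write $T_{c}$ for the subtree formed by a vertex $c$ and its
descendants, rooted at $c$.

\begin{lem}\label{lem:cf}
The series $G_{T}$ satisfy, and are determined by, the equations
\begin{equation}\label{eq:cf}
G_{T}=\frac{1}{1-\sum_{c}y_{c}\,G_{T_{c}}},
\end{equation}
where $c$ runs over the children of the root of $T$.
\end{lem}

For example, $\sR_{3}$ consists of three paths rooted in the middle and
six paths rooted at an end.  Their series have the forms
\[
\frac{1}{1-y_{b}-y_{c}}\qquad\text{and}\qquad
\frac{1}{1-y_{b}/(1-y_{c})},
\]
in which $y_{b}^{2}y_{c}^{2}$ has coefficients $6$ and $3$.  Thus
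$C_{2}^{(2)}=(3\cdot 6+6\cdot 3)/3!=6$.

\begin{proof}
Cut a closed walk at its returns to the root.  Each piece consists of a
step to a child $c$, a closed walk on $T_{c}$, and the step back, and
every finite sequence of such pieces occurs exactly once.  This gives
\eqref{eq:cf}.  Uniqueness follows by induction, since each $T_{c}$ is
smaller than $T$.
\end{proof}

\section{Combinatorial interpretations}\label{s:ci}

\subsection{}
We recall the definitions from \cite[\S 4]{gencat}.  In each of the
families (i)--(v), an object $X$ is made of \emph{elements}, which form
a rooted tree under a parent relation.  The \emph{level} of an element
is its distance from the root.  In (ii)--(v) the root is a formal
element, which we adjoin as the parent of all elements of level $1$.
The \emph{size} of $X$ is its number of non-root elements, and $\sX_{N}$
is the finite set of objects of size $N$.

An \emph{admissible $m$-labeling} of $X$ is a partition of each positive
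level into blocks of size $m$, such that elements in the same block have
parents in the same block.  Here the root counts as a block by itself.
Let $N_{m}(X)$ be the number of admissible $m$-labelings of $X$.

\subsection{}\label{ss:families}
We need just one familiar property of these families: an object is a
sequence of objects.  More precisely:
\begin{itemize}
\item[$(*)$] Objects $X$ of all sizes correspond bijectively to
sequences $(Y_{1},\dotsc,Y_{r})$ of objects, $r\geq 0$.  The root of $X$
has $r$ children $x_{1},\dotsc,x_{r}$, and the tree formed by $x_{i}$
and its descendants is the tree of elements of $Y_{i}$.
\end{itemize}
We point out the $x_{i}$ and $Y_{i}$ as we describe each
family.\footnote{We adjust the wording of \cite[\S 4.7]{gencat} in two
places, so that it agrees with the bijections used there.  In (iii) one
of the inequalities expressing that a pair encloses another is printed
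backwards.  In (iv) the left step has to come first for the parent to be
unique.}

\subsection*{(i) Plane trees}
The elements are the vertices, with the usual parents.  The $Y_{i}$ are
the subtrees at the children $x_{i}$ of the root, from left to right.

\subsection*{(ii) Dyck paths}
The elements of level $k\geq 1$ are the \emph{slabs}, that is, the
components of the part of the strip $k-1<y<k$ lying under the path.  The
parent of a slab is the one it rests on.  Cutting the path at its
returns to the axis writes it as $UY_{1}D\dotsm UY_{r}D$, where $U$ and
$D$ are the up and down steps, and $x_{i}$ is the bottom slab of the
$i$th arch.

\subsection*{(iii) Ballot sequences}
Read $1$ and $-1$ as opening and closing brackets.  The elements are the
matched pairs, and the parent of a pair is the innermost pair enclosing
it.  We have $X=(1,Y_{1},-1,\dotsc,1,Y_{r},-1)$, and $x_{i}$ is the pair
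around $Y_{i}$.

\subsection*{(iv) Binary plane trees}
The elements are the vertices.  Those of level $1$ are the top vertex
$x_{1}$ and the vertices $x_{2},\dotsc,x_{r}$ reached from it by right
steps.  The children of an element are reached from it by one left step
followed by any number of right steps.  The object $Y_{i}$ is the left
subtree of $x_{i}$, which may be empty.

\subsection*{(v) Triangulations}
An object of size $N$ is a triangulated $(N+2)$-gon with a base side;
for $N=0$ it is a bare side.  The elements are the triangles.  If we
enter across the base, each triangle has a left exit and a right exit.
Level $1$ is the fan $x_{1},\dotsc,x_{r}$ traversed by always turning
left.  The children of a triangle are reached from it by one right turn
followed by any number of left turns.  The object $Y_{i}$ is what lies
beyond the right exit of $x_{i}$, with that side as its base.

\subsection*{(vi) Polygon gluings}
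Let $\Pi$ be a $2mn$-gon with a distinguished vertex.  An \emph{oriented
gluing} is a partition of its sides into $n$ blocks of size $2m$.  Going
clockwise from the distinguished vertex, we orient the sides of each
block alternately forwards and backwards.  We then identify the sides in
each block, respecting orientations.  The gluing is \emph{maximal} if
the number of classes of vertices is as large as possible.  In this
family the blocks themselves are the labeling, so each maximal gluing
counts once, as in \cite[Figure 7]{gencat}.\footnote{One can instead put
admissible labelings on the ordinary genus $0$ pairings of $\Pi$.  These
pairings are the same as plane trees with $nm$ edges, the tree being the
glued boundary, so that version is case (i).}

\begin{thm}[{\cite[Theorem 4.9]{gencat}}]\label{thm:main}
For each of the families \textup{(i)--(v)} and every $n\geq 0$,
\[
C_{n}^{(m)}=\sum_{X\in\sX_{nm}}N_{m}(X).
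\]
For $n\geq 1$, the number of maximal gluings in \textup{(vi)} is also
$C_{n}^{(m)}$.
\end{thm}

For example, take plane trees with $n=m=2$.  The tree with four vertices
on level $1$ has three admissible labelings.  The three trees with two
vertices on each of levels $1$ and $2$ have one each, and the other
trees have none.  The total is $6$.

\begin{proof}
\textbf{Families (i)--(v).}
Let $T$ be a rooted tree.  A \emph{$T$-labeling} of an object $X$ is a
map $\varphi$ from the elements of $X$ to the vertices of $T$ that takes
the root to the root, and children of $x$ to children of $\varphi(x)$.
Put
\[
H_{T}=\sum_{(X,\varphi)}\ \prod_{x\neq\text{root}}y_{\varphi(x)},
\]
the sum being over $T$-labeled objects of all sizes.  By $(*)$, a
$T$-labeled object is an arbitrary finite sequence whose $i$th term
consists of a child $c=\varphi(x_{i})$ of the root of $T$ and a
$T_{c}$-labeled object $Y_{i}$.  So the series $H_{T}$ satisfy
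\eqref{eq:cf}, and $H_{T}=G_{T}$ by Lemma \ref{lem:cf}.  By
\eqref{eq:numbered} and \eqref{eq:coeff}, it follows that
$(n+1)!\,C_{n}^{(m)}$ counts the triples $(T,X,\varphi)$ in which
$T\in\sR_{n+1}$ and every non-root vertex of $T$ has exactly $m$
preimages.

In such a triple $\varphi$ preserves levels and parents, so $X$ has size
$nm$ and the fibers of $\varphi$ form an admissible $m$-labeling.
Conversely, the $n+1$ blocks of an admissible $m$-labeling of
$X\in\sX_{nm}$ form a rooted tree, because each non-root block has a
well-defined parent block one level lower.  A pair $(T,\varphi)$ with
these blocks as fibers is just a numbering of the vertices of this tree
by $\sets{n+1}$.  Thus each admissible labeling comes from exactly
$(n+1)!$ triples, which proves the formula.

\medskip\noindent
\textbf{Family (vi).}
An oriented gluing turns the boundary of $\Pi$ into a connected graph
$Q$ with $n$ edges, rooted at the distinguished vertex.  So $Q$ has at
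most $n+1$ vertices, with equality exactly when it is a tree.  In that
case the clockwise circuit of $\Pi$ becomes a tour of $Q$.

Conversely, a tour of $T\in\sR_{n+1}$ wraps the boundary of $\Pi$ onto
$T$.  Group the sides by their images, and orient them away from the
root.  By the alternation noted in \S\ref{ss:weights}, this is an
oriented gluing.  Its graph $Q$ maps onto $T$, so $Q$ has $n+1$ vertices
and the map is an isomorphism.  Since tours exist, the bound $n+1$ is
attained.  Hence a tree in $\sR_{n+1}$ with a tour is the same as a
maximal gluing with a numbering of the $n+1$ vertices of $Q$, and
\eqref{eq:numbered} finishes the proof.
\end{proof}

\begin{remark}
For $m=1$ every object has exactly one admissible labeling, so
$C_{n}^{(1)}$ is the usual Catalan number.  This is
\cite[Proposition 2.2]{gencat}.
\end{remark}

\section{Computing the number of tours}\label{s:computing}

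\subsection{}
We now evaluate the coefficient \eqref{eq:coeff}.  For $k\geq 1$ put
$a_{k}(T)=[y_{T}^{m}]\,G_{T}^{k}$, so that $a_{1}(T)=a(T)$.  By
\eqref{eq:cf},
\[
G_{T}^{k}=\sum_{r\geq 0}\binom{r+k-1}{k-1}
\Bigl(\sum_{c}y_{c}\,G_{T_{c}}\Bigr)^{r}.
\]
Suppose that the root has $d$ children $c$.  The series $G_{T_{c}}$
involve disjoint sets of variables, and none of them involves any of the
$d$ variables $y_{c}$.  So only $r=dm$ contributes to the monomial
$y_{T}^{m}=\prod_{c}y_{c}^{m}y_{T_{c}}^{m}$, and the multinomial theorem
gives
\begin{equation}\label{eq:rec}
a_{k}(T)=\binom{dm+k-1}{k-1}\frac{(dm)!}{(m!)^{d}}\prod_{c}a_{m}(T_{c}).
\end{equation}

Iterating this yields the following formula.  Its summed form is
\cite[Theorem 3.2]{gencat}, where it is derived from the BEST theorem on
Eulerian tours.  Hainzl \cite[\S 2]{hainzl} obtains an equivalent rooted
form by reconstructing a tour from the order of its departures at each
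vertex.

\begin{thm}\label{thm:product}
Let $T$ be a tree with $n\geq 1$ edges, and put
\[
P(T)=\frac{m^{n+1}}{(m!)^{2n}}\prod_{u\in T}\bigl(m\deg(u)-1\bigr)!.
\]
Then $a(T,v)=\deg(v)\,P(T)$ for every vertex $v$, and hence
$\sum_{v}a(T,v)=2n\,P(T)$.
\end{thm}

For example, for $m=2$ the star with four edges has $P(T)=7!/8=630$.  So
there are $630$ tours from each leaf and $2520$ from the center.

\begin{proof}
Apply \eqref{eq:rec} with $k=1$ at $v$ and with $k=m$ at every other
vertex.  A vertex $u\neq v$ of degree $D$ has $D-1$ children, and
contributes the factor
\[
\binom{Dm-1}{m-1}\frac{(Dm-m)!}{(m!)^{D-1}}=\frac{m\,(Dm-1)!}{(m!)^{D}}.
\]
If $v$ has degree $D$, it contributes $(Dm)!/(m!)^{D}$, which is $D$
times the same expression.  Now multiply, and use the fact that the
degrees add up to $2n$.
\end{proof}

\section{Generating functions}\label{s:gf}

\subsection{}
Finally we sum \eqref{eq:rec} over all trees.  Put
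\[
h_{m}(x)=\sum_{d\geq 0}\frac{(dm)!}{(m!)^{d}\,d!}\,x^{d},\qquad
\ell_{m}(x)=\sum_{d\geq 0}\binom{dm+m-1}{m-1}
\frac{(dm)!}{(m!)^{d}\,d!}\,x^{d}.
\]
The equation $f_{m}=x\,\ell_{m}(f_{m})$ determines, one coefficient at a
time, a unique power series $f_{m}(x)$ without constant term.

\begin{thm}[{\cite[Theorem 5.6]{gencat}}]\label{thm:gf}
The series $F_{m}(x)=\sum_{n\geq 0}C_{n}^{(m)}x^{n+1}$ equals
$x\,h_{m}(f_{m}(x))$.
\end{thm}

\begin{proof}
Let $A_{k}(x)=\sum_{N\geq 1}\sum_{T\in\sR_{N}}a_{k}(T)\,x^{N}/N!$.  By
\eqref{eq:numbered} we have $A_{1}=F_{m}$.  A tree in $\sR_{N}$ consists
of a root and an unordered set of rooted trees partitioning the other
vertices.  So \eqref{eq:rec} and the product rule for exponential
generating functions give
\[
A_{k}=x\sum_{d\geq 0}\binom{dm+k-1}{k-1}\frac{(dm)!}{(m!)^{d}}\,
\frac{A_{m}^{d}}{d!}.
\]
The case $k=m$ shows that $A_{m}=f_{m}$, and the case $k=1$ is then the
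theorem.
\end{proof}

\begin{remark}
Hainzl \cite[\S 2]{hainzl} also reaches these equations by decomposing
at the root.  She follows Hainzl--de~Panafieu \cite{hp}, who build on
Bauer--Golinelli \cite{bg}, and tracks departures with extra variables
that are later removed by a Laplace operator.  Here the exponent $k$
does that work.  The series $A_{k}$ appear in \cite[\S 4]{hmm}, where
they are defined through admissibly labeled plane trees whose subtrees
are divided among $k$ regions.
\end{remark}

\begin{remark}
The identity $F_{m}-x=f_{m}^{2}$ is recorded in
\cite[Remark 5.7]{gencat}, in another normalization, with an algebraic
proof due to Wilson.  The equality $f_{m}=A_{m}$ gives it a
combinatorial meaning.  Suppose that a tour starts with a step from $v$
to $c$.  Deleting this edge leaves $T_{c}$ and a tree $T'$ rooted at
$v$.  The $2m$ crossings of the edge cut the tour into $m$ closed walks
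on $T_{c}$ alternating with $m$ closed walks on $T'$, so there are
$a_{m}(T_{c})\,a_{m}(T')$ tours with this first step.  Summing over the
ordered pairs $(T_{c},T')$ gives the identity.
\end{remark}

\end{document}
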